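\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\isl}{\mathrm{isl}}

\title{Thresholds and symmetry breaking for bootstrap percolation in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bootstrap percolation in a random geometric graph models contagion in a spatial network, where a vertex is infected once enough of its neighbours are. We study the model of Bradonji\'c and Saniee, in which degrees are logarithmic. Adapting an idea of Cuchiero, Rigger and Svaluto-Ferro, we write the infected region as the minimal solution of a monotone fixed-point problem and compare it with deterministic problems at a perturbed threshold. We obtain: (i) A dichotomy, valid for all parameters: the infection reaches almost no further vertex or almost every vertex. (ii) Variational formulas for the sharp thresholds of almost full and of full percolation. (iii) A disproof of the conjecture of Falgas-Ravry and Sarkar that the first of these thresholds is determined by radially symmetric outbreaks.
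\end{abstract}

\section{Introduction}
\subsection{The Bradonji\'c--Saniee model}
Bootstrap percolation was introduced by \cite{CLR} as a model for dilute magnets. On lattices its behaviour is governed by rare critical droplets, see \cite{AL} and \cite{Hol}. A version on random geometric graphs was proposed by \cite{BS}. Fix $a>1$ and $p,\theta\in(0,1)$, and put
\[
N:=a\log n,\qquad q:=1-p,\qquad \tau:=(\theta-p)/q .
\]
The vertices form a Poisson process of intensity one on a square torus of area $n$. Two vertices are joined if their distance is at most $\sqrt{N/\pi}$, so that the mean degree is $N$. Each vertex is initially infected with probability $p$, independently; such vertices are called \emph{seeds}. After that, any vertex with at least $\theta N$ infected neighbours becomes infected.

We speak of \emph{almost no percolation} if only $o(n)$ vertices other than seeds are ever infected, of \emph{almost full percolation} if all but $o(n)$ vertices are, and of \emph{full percolation} if all are. The problem is to decide which of these occurs with high probability (w.h.p.) as $n\to\infty$.

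\subsection{Fixed-point reformulation}
Rescale space so that the connection radius is one. Let $B(x,r)$ be the closed disc, $B(x):=B(x,1)$, and let $m$ be Lebesgue measure divided by $\pi$. A \emph{medium} is a pair $(\mu,\nu)$ of locally finite measures on the plane or on a torus. For a Borel set $S$, define
\[
\Phi(x,S):=\mu(B(x))+\nu(B(x)\cap S),\qquad
\Gamma_\theta[S]:=\{x:\Phi(x,S)\ge\theta\}.
\]
The operator $\Gamma_\theta$ is monotone. We call $\A_\theta:=\bigcup_k\Gamma_\theta^{(k)}[\emptyset]$ the \emph{minimal solution}, and write $T(x)$ for the first $k$ with $x\in\Gamma_\theta^{(k)}[\emptyset]$. By induction and by monotone convergence,
\begin{equation}\label{eq:min}
\Gamma_\theta[S]\subseteq S\ \implies\ \A_\theta\subseteq S,
\qquad\qquad \Phi(x,\A_\theta)>\theta\ \implies\ x\in\A_\theta .
\end{equation}
Let $\mu_N$ give mass $1/N$ to each seed and $\nu_N$ mass $1/N$ to each other vertex. Objects belonging to this medium carry an index $N$. The vertices that become infected are the atoms of $\nu_N$ in $\A^N_\theta$.

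A \emph{profile} is a pair $(f,g)$ of bounded nonnegative measurable functions on $\R^2$ that equal one outside a bounded set. Its medium is $(pf\,m,qg\,m)$ and its \emph{cost} is
\[
I(f,g):=\int\big(p\,h(f)+q\,h(g)\big)\dd m,\qquad h(y):=y\log y-y+1 .
\]
Roughly speaking, a profile occurs somewhere on the torus when its cost is below $1/a$. The cheapest outbreak and the cheapest uninfected island have costs
\begin{align*}
J(\theta)&:=\inf\{I(f,g):\ \A_\theta=\R^2\},\\
J_\isl(\theta)&:=\inf\{I(f,g):\ \Phi(\cdot,U^c)\le\theta\text{ on }U\text{ for some bounded Borel }U\neq\emptyset\},
\end{align*}
with infima over profiles. Correspondingly we set
\begin{equation}\label{eq:thresholds}
\theta_c:=\sup\{\theta:aJ(\theta)<1\},\qquad
\theta_\isl:=\sup\big(\{0\}\cup\{\theta:aJ_\isl(\theta)>1\}\big).
\end{equation}

\subsection{Earlier work and the radial conjecture}
\cite{BS} gave a sufficient condition for full percolation and one for the absence of new infections, with a gap between them. The closest work to ours is \cite{FS}. They showed that a sufficiently large infected disc leads to almost full percolation if $\theta<(1+p)/2$, and does not if $\theta>(1+p)/2$. They also solved the analogous model on the circle.

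In two dimensions this leaves open when such a disc appears. Falgas-Ravry and Sarkar obtained a sufficient condition from outbreaks that grow through concentric discs. In our notation, let $J_\rad(\theta)$ be the infimum of $I(f,g)$ over all radial measurable $f,g\ge0$ such that
\begin{equation}\label{eq:radial}
\Phi\big(x,B(0,|x|)\big)\ge\theta,\qquad x\in\R^2,
\end{equation}
and let $\theta_\rad:=\sup\{\theta:aJ_\rad(\theta)<1\}$. They conjectured that these outbreaks are optimal, so that there is almost no percolation for $\theta>\theta_\rad$. They made a similar conjecture for islands, and a further one on a dichotomy between almost no and almost full percolation. Our proofs do not use their results.

For $f=g=1$, the operator $\Gamma_\theta$ is that of the threshold growth of \cite{GG93}. Variational descriptions of nucleation for long-range lattice rules appear in \cite{GG97}.

\subsection{Main results}
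Our method comes from the work of \cite{CRS} on the supercooled Stefan problem. They observe that a deterministic mean-field solution is an approximate fixed point of the random monotone operator of their particle system. A small perturbation of the system turns it into an exact supersolution, which dominates the minimal solution. We perturb the threshold $\theta$, and apply this idea simultaneously around every atypical spot of the torus.

To patch the resulting supersolutions together, we must know that an outbreak which does not fill the plane stays bounded. This is Proposition~\ref{prop:allornothing}. For threshold growth with box neighbourhoods on $\mathbb Z^2$, a result of this kind was proved by \cite{Boh} with an energy argument. Our proof also counts pairs of infected neighbours, and bounds their number by a nonlocal analogue of the Heintze--Karcher inequality.

The article contains the following results.
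\begin{itemize}
\item The threshold between almost full and almost no percolation is $\theta_c$ (Theorem~\ref{thm:threshold}), and $p<\theta_c<(1+p)/2$. The threshold for full percolation is $\min(\theta_c,\theta_\isl)$ (Theorem~\ref{thm:full}).
\item The dichotomy holds in this model for all parameters, including $\theta=\theta_c$ (Corollary~\ref{cor:dichotomy}).
\item The conjecture on radial outbreaks is false: for every $p$ close to one there are $a>1$ with $\theta_\rad<\theta_c$ (Theorem~\ref{thm:breaking}).
\end{itemize}
We do not decide whether the cheapest islands are discs.

Section~\ref{sec:det} treats the deterministic problem and Section~\ref{sec:comp} relates it to the point process. Section~\ref{sec:conf} shows that failed outbreaks are confined, Section~\ref{sec:id} identifies the thresholds, and Section~\ref{sec:break} proves symmetry breaking. The explicit estimates needed there are in the appendix.

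\section{The minimal solution of the deterministic problem}\label{sec:det}
We write $K*u(x):=\int_{B(x)}u\dd m$ for a function and $K*\varphi(x):=\varphi(B(x))$ for a measure. Let
\[
\ell(t):=m\big(B(0,t)\cap B(te_1)\big).
\]
This function increases from $0$ to $1/2$, and $\ell(t)\le\frac12-\frac1{3\pi t}$ for $t\ge\frac12$ (see Appendix~\ref{app:means}). We will use repeatedly that
\begin{equation}\label{eq:fenchel}
yz\le h(y)+e^z-1,\qquad y\ge0,\ z\in\R .
\end{equation}

\begin{lemma}\label{lem:discs}
Let $(f,g)$ be a profile with $g\ge1$, and let $D_t=B(x_t,t)$ for $t\ge t_0\ge0$, where $t\mapsto x_t$ is bounded and continuous. Suppose that $\A_\theta$ contains the interior of $D_{t_0}$, and that $pK*f+q\ell(t)>\theta$ on $\partial D_t$ for all $t\ge t_0$. Then $\A_\theta=\R^2$.
\end{lemma}
\begin{proof}
If $\A_\theta$ contains the interior of $D_t$, the continuous function $\Phi(\cdot,\A_\theta)$ exceeds $\theta$ on $\partial D_t$. By \eqref{eq:min}, $\A_\theta$ then contains a neighbourhood of $D_t$. The set of such $t$ is therefore open and closed in $[t_0,\infty)$.
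\end{proof}

\begin{proposition}\label{prop:J}
The function $J(\theta)/(\theta-p)$ is nondecreasing on $(p,1)$, and $J_\isl(\theta)/(1-\theta)$ is nonincreasing on $(0,1)$. Moreover, $p<\theta_c<(1+p)/2$.
\end{proposition}
\begin{proof}
For $t\in(0,1)$, replace $(f,g)$ by $(1-t+tf,1-t+tg)$. By convexity the new cost is at most $tI(f,g)$. The new $\Phi$ lies between $(1-t)p+t\Phi$ and $(1-t)+t\Phi$. This gives both monotonicity statements.

If $0<\tau<\ell(1)$, take $g=1$, and $f=\theta/p$ on $B(0,2)$ and $f=1$ elsewhere. Lemma~\ref{lem:discs} applies with $t_0=1$. Hence $J(\theta)\to0$ as $\theta\downarrow p$, and $\theta_c>p$.

It remains to show that $J(\theta)\to\infty$ as $\tau\uparrow1/2$. Let $(f,g)$ satisfy $\A_\theta=\R^2$. We may assume $f,g\ge1$. Put $w:=K*(pf+qg-1)\ge0$, so that $\int h(1+w)\dd m\le I(f,g)$ by Jensen's inequality. The iterates $\Gamma_\theta^{(k)}[\emptyset]$ are bounded sets. For $i\geq 1$ we can thus choose a set $A_i$ with $m(A_i)=4^i$ that lies between two consecutive iterates. For $x\in A_i$,
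\[
q\tau\le w(x)+q\,m\big(\{y\in B(x)\cap A_i:T(y)<T(x)\}\big).
\]
By the Riesz rearrangement inequality \citep[Theorem 3.7]{LL}, the integral $\int_Am(B(x)\cap A)\dd m(x)$ is maximal, for given $m(A)$, when $A$ is a disc. For a disc of radius $t$ it is at most $2t^2\ell(t)$. Integrating over $A_i$ gives
\[
\int_{A_i}w\dd m\ge q4^i\big(\tau-\ell(2^i)\big)\ge\frac{q2^i}{6\pi},\qquad 1\le i\le k,
\]
provided that $6\pi(\frac12-\tau)\le2^{-k}$. Put $\kappa:=q/(36\pi)$ and $z:=\kappa\sum_{i\le k}2^{-i}\ind{A_i}$. Then $0\le z\le1$ and $\int z^2\dd m\le3\kappa^2k$. By \eqref{eq:fenchel}, $I(f,g)\ge\int(zw-z^2)\dd m\ge3\kappa^2k$, and $k$ can be taken arbitrarily large as $\tau\uparrow1/2$.
\end{proof}

\section{Comparison with the point process}\label{sec:comp}
Partition space into half-open squares of side $\eta\le1/10$, called \emph{cells}. For a cell $Q$, let $Q^*$ be the union of the cells that meet $B(x)$ for some $x\in Q$. Let $L(Q)$ be the union of those cells in $Q^*$ that are not contained in $\bigcap_{x\in Q}B(x)$. Then $m(L(Q))\le C\eta$.

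\begin{lemma}[Perturbed comparison]\label{lem:comp}
For two media $(\mu,\nu)$ and $(\mu',\nu')$, set
\[
\operatorname{err}(Q):=(\mu+\nu)(L(Q))+\sum_{Q'\subseteq Q^*}\big(|\mu(Q')-\mu'(Q')|+|\nu(Q')-\nu'(Q')|\big).
\]
\begin{enumerate}[(i)]
\item If $S$ is a union of cells and $x,x'\in Q$, then $|\Phi(x,S)-\Phi'(x',S)|\le\operatorname{err}(Q)$.
\item Suppose that $\operatorname{err}\le\delta$ on all cells meeting $B(0,r+2k)$. Then every cell that meets both $B(0,r)$ and $\Gamma_\theta^{(k)}[\emptyset]$ is contained in $\A'_{\theta-\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cell outside $L(Q)$ lies in both of $B(x)$ and $B(x')$ or meets neither. This gives (i). For (ii) we show by induction on $k$, for all $r$, that the cell lies in the $k$-th iterate of $\Gamma'_{\theta-\delta}$. The inductive step is (i), applied to the union $S$ of the cells in $Q^*$ that meet $\Gamma^{(k-1)}_\theta[\emptyset]$.
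\end{proof}

\begin{lemma}\label{lem:plant}
Let $(\mu,\nu)$ be the medium of a profile with $aI(f,g)<1$, and fix $\eta$ and $r$. Then w.h.p.\ there is a translate of the point process such that, for all cells $Q$ meeting $B(0,r)$,
\[
N\mu_N(Q)=\lfloor N\mu(Q)\rfloor+1,\qquad N\nu_N(Q)=\lfloor N\nu(Q)\rfloor+1 .
\]
\end{lemma}
\begin{proof}
By Stirling's formula, a Poisson variable with mean $N\lambda$ equals $\lfloor N\lambda y\rfloor+1$ with probability $\exp(-N\lambda h(y)+O(\log N))$. By independence and Jensen's inequality, a given translate works with probability at least $n^{-aI(f,g)-o(1)}$. The torus has room for $n^{1-o(1)}$ independent attempts.
\end{proof}

\section{Confinement of outbreaks}\label{sec:conf}
A cell $Q$ is \emph{$\varepsilon$-good} for a medium if both $\mu(Q)/(p\,m(Q))$ and $\nu(Q)/(q\,m(Q))$ lie in $[1-\varepsilon,1+\varepsilon]$. Otherwise it is \emph{bad}. The next result says that the infection cannot cross a good region along a thin path.

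\begin{proposition}\label{prop:allornothing}
Let $p<\theta<(1+p)/2$. There are $\varepsilon_0>0$ and $R\ge10$ with the following property. Let $\eta\le\varepsilon\le\varepsilon_0$ and consider any medium. If $x_0\in\A_\theta$ and all cells meeting $B(x_0,R)$ are $\varepsilon$-good, then $B(x_0)\subseteq\A_\theta$.
\end{proposition}
\begin{proof}
Constants $C$ depend only on $p$. Fix $R_0\ge2$ with $\ell(R_0)>\tau$, and let $R\ge2R_0+20$. All points considered below lie in $B(x_0,R-3)$. Write $\A=\A_\theta$, let $\lambda$ be the restriction of $\nu/q$ to $\A$, and let $d(x):=\operatorname{dist}(x,\A^c)$.

For a set $E$ of diameter at most two, put $E^+:=E+B(0,2\varepsilon)$. Summing over the cells that meet $E$ gives
\begin{equation}\label{eq:cells}
\lambda(E)\le m(E^+)+C\varepsilon,\qquad\text{and}\qquad m(E)\le\lambda(E^+)+C\varepsilon\ \text{ if }E^+\subseteq\A .
\end{equation}
Similarly, $|\mu(B(x))-p|\le C\varepsilon$ and $|\lambda(B(x))-\lambda(B(x'))|\le C(|x-x'|+\varepsilon)$. Hence \eqref{eq:min} and the definition of $T$ yield
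\begin{align}
\lambda(B(x))&\le\tau+C(d(x)+\varepsilon) &&\text{if }d(x)\le1,\label{eq:stable}\\
\lambda(\{y\in B(x):T(y)<T(x)\})&\ge\tau-C\varepsilon &&\text{if }x\in\A.\label{eq:generated}
\end{align}

\underline{Step 1:} Suppose that $B(x,R_0)\subseteq\A$ for some $x\in B(x_0,R/2)$. A point $z\in B(x,R_0+\varepsilon)\setminus\A$ would satisfy $\lambda(B(z))\ge\ell(R_0)-C\varepsilon$, which contradicts \eqref{eq:stable} for small $\varepsilon$. We can therefore slide the disc to $x_0$ within $\A$, and the claim follows. From now on we assume $d\le R_0$ on $B(x_0,R/2)$ and derive a contradiction.

\underline{Step 2:} By \eqref{eq:stable}, we can fix $d_0\in(0,1)$ such that, for small $\varepsilon$,
\begin{equation}\label{eq:shallow}
\lambda(B(x))\le\tfrac32\tau+2\cdot\ind{\{d(x)\ge d_0\}} .
\end{equation}
Put $k:=\lceil2R_0/d_0\rceil$ and $\gamma:=(\ell(R_0)-\tau)/(2k^3)$. We show that on $B(x_0,R/2)$,
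\begin{equation}\label{eq:deep}
U(x):=\lambda(\{y\in B(x):d(y)\ge d(x)\})\le\tau+C\varepsilon-\gamma\ind{\{d(x)\ge d_0\}} .
\end{equation}
Let $\varepsilon\le d_0/10$. If $d(x)\le5\varepsilon$, use \eqref{eq:stable}. Otherwise let $\rho:=d(x)-5\varepsilon$, and choose a unit vector $e$ such that $z:=x-\rho e$ has $d(z)=5\varepsilon$. Define
\[
E_0:=\{y\in B(0):d(x+y)\ge d(x)-2\varepsilon\},\qquad E_1:=\big(E_0+B(\rho e,\rho)\big)\cap B(0).
\]
Then $0\in E_0\subseteq E_1$, and $d\ge3\varepsilon$ on $z+E_1$. By \eqref{eq:cells} and \eqref{eq:stable},
\[
U(x)\le m(E_0)+C\varepsilon,\qquad m(E_1)\le\lambda(B(z))+C\varepsilon\le\tau+C\varepsilon .
\]
This proves \eqref{eq:deep} if $d(x)<d_0$.

If $d(x)\ge d_0$, the set $Y:=B(0)\cap B(k\rho e,k\rho)$ has measure $\ell(k\rho)\ge\ell(R_0)$. For $y\in Y\setminus E_0$, let $i\in\{1,\dots,k\}$ be the first index with $iy/k\notin E_0$. Since $y/k\in B(\rho e,\rho)$, we have $iy/k\in E_1\setminus E_0$. Thus $Y\setminus E_0$ is covered by the $k$ sets $(k/i)(E_1\setminus E_0)$, and
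\[
k^3m(E_1\setminus E_0)\ge\ell(R_0)-\tau-C\varepsilon\ge k^3\gamma
\]
for small $\varepsilon$. This completes the proof of \eqref{eq:deep}.

\underline{Step 3:} For $\beta\in(0,1)$, let $\psi(x):=e^{-\beta|x-x_0|}\ind{B(x_0,R/2)}(x)$, and set
\[
\Psi:=\int\psi\dd\lambda,\quad \Psi_0:=\int_{\{d\ge d_0\}}\psi\dd\lambda,\quad
\mathcal E:=\iint_{|x-y|\le1}\min(\psi(x),\psi(y))\dd\lambda(x)\dd\lambda(y).
\]
Ordering each pair by $d$ and using \eqref{eq:deep} gives $\mathcal E\le(2\tau+C\varepsilon)\Psi-2\gamma\Psi_0$. From \eqref{eq:shallow} we get $\mathcal E\le\frac32\tau\Psi+2\Psi_0$. Eliminating $\Psi_0$ yields
\[
\mathcal E\le(2\tau-\gamma\tau/4+C\varepsilon)\Psi .
\]
Ordering each pair by $T$ instead, \eqref{eq:generated} gives
\[
\mathcal E\ge2e^{-\beta}(\tau-C\varepsilon)\Psi-CRe^{-\beta R/2},
\]
where the last term accounts for $|x-x_0|>R/2-1$. For $\beta=\gamma/32$ and small $\varepsilon$, it follows that $\gamma\tau\Psi\le CRe^{-\beta R/2}$. But $\Psi\ge\tau/2$ by \eqref{eq:generated} at $x_0$. This is impossible for large $R$.
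\end{proof}

Next we enclose the bad cells of the point process in well-separated discs, by a standard merging procedure.

\begin{lemma}\label{lem:sparse}
Let $\theta,\varepsilon_0,R$ be as in Proposition~\ref{prop:allornothing}, and fix $j>1/a$ and $\delta>0$. There are constants $\varepsilon\in(0,\varepsilon_0]$, $R_1$ and $c>0$ such that, for cells of side $\eta\in[\varepsilon/2,\varepsilon]$ tiling the torus, the following holds w.h.p.
\begin{enumerate}[(i)]
\item $(\mu_N+\nu_N)(L(Q))\le\delta$ for all $Q$, and $\mu_N(B(x))\le p+\delta$ if $B(x)$ meets no bad cell.
\item There are discs $D_i$ of radius at most $R_1$, at mutual distance more than $4$, such that the $(R+4)$-neighbourhood of each bad cell lies in one of them.
\item For each $i$ there is a profile $(f_i,g_i)$ of cost at most $j$, constant on cells, whose medium has the same cell masses as $(\mu_N,\nu_N)$ on the cells within distance $3$ of $D_i$, and which equals $(1,1)$ on all other cells.
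\item The discs contain at most $n^{1-c}$ vertices in total.
\item The complement $\Omega$ of the discs is contained in $\A^N_\theta$ or is disjoint from it.
\end{enumerate}
\end{lemma}
\begin{proof}
On each cell put $f_N:=\mu_N(Q)/(p\,m(Q))$ and $g_N:=\nu_N(Q)/(q\,m(Q))$. For a union of cells $W$, let $I_W$ be the integral of $p\,h(f_N)+q\,h(g_N)$ over $W$. If $X$ is Poisson with mean $\lambda$, Chernoff's bound gives $\mathbb P(\lambda h(X/\lambda)\ge t)\le2e^{-t}$. Hence $\E[e^{\beta NI_W}]$ is bounded for each $\beta<1$ when $W$ has a bounded number of cells. Choose $\beta$ with $\beta aj>1$. For any fixed $r$, a union bound shows that w.h.p.
\begin{equation}\label{eq:window}
I_W\le j\quad\text{for every union of cells $W$ contained in a disc of radius $r$.}
\end{equation}
By \eqref{eq:fenchel}, such $W$ satisfy $z(\mu_N+\nu_N)(W)\le j+e^zm(W)$ for all $z>0$. With $z=\log(1/\eta)$ we obtain (i) for small $\varepsilon$.

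A bad cell $Q$ has $I_Q\ge c_0(\varepsilon,p)>0$. Thus a disc of radius $r$ contains at most $k_0:=\lceil j/c_0\rceil$ bad cells, and $k_0$ does not depend on $r$. Take $R_1:=2Rk_0$ and $r:=2R_1$. Start with discs of radius $2R$ about the centres of the bad cells. Whenever two discs meet, replace them by one that contains both and whose radius is the sum of theirs. By induction, no disc is built from more than $k_0$ bad cells. At the end, decrease all radii by $2$. This gives (ii), and \eqref{eq:window} gives (iii).

Each disc contains $O(N)$ vertices, and a cell is bad with probability $O(e^{-c_0N/2})$. Markov's inequality gives (iv). Finally, $\Omega$ is connected and Proposition~\ref{prop:allornothing} applies at each point of $\Omega\cap\A^N_\theta$. This proves (v).
\end{proof}

\section{Identification of the thresholds}\label{sec:id}

\begin{theorem}[Almost full percolation]\label{thm:threshold}
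For every $a>1$ and $p,\theta\in(0,1)$ there is $c>0$ such that the following holds w.h.p. If $\theta<\theta_c$, at most $n^{1-c}$ vertices remain uninfected. If $\theta>\theta_c$, at most $n^{1-c}$ vertices other than seeds become infected.
\end{theorem}
\begin{proof}
\underline{Step 1:} Let $\theta<\theta_c$. By monotonicity and Proposition~\ref{prop:J} we may assume $\theta>p$. Apply Lemma~\ref{lem:sparse} with any $j$ and $\delta$. Choose $\theta'\in(\theta,\theta_c)$ and a profile with $aI(f,g)<1$ and $\A_{\theta'}=\R^2$. Take a second grid, so fine that this profile gives mass less than $\theta'-\theta$ to each $L(Q)$. For some $k$, each of the finitely many cells meeting $B(0,R_1+1)$ meets $\Gamma_{\theta'}^{(k)}[\emptyset]$.

By Lemma~\ref{lem:plant} and Lemma~\ref{lem:comp}(ii), w.h.p.\ $\A^N_\theta$ contains a disc of radius $R_1+1$. The separated discs $D_i$ cannot cover it. Hence $\Omega\subseteq\A^N_\theta$ by Lemma~\ref{lem:sparse}(v), and part (iv) gives the claim.

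\underline{Step 2:} Let $\theta>\theta_c$. Choose $\theta'$ with $\theta_c<\theta'<\min(\theta,(1+p)/2)$. By Proposition~\ref{prop:J}, $aJ(\theta')>1$. Apply Lemma~\ref{lem:sparse} at the threshold $\theta'$, with $1/a<j<J(\theta')$ and $\delta<\theta-\theta'$. Let $\Phi_i$ and $\A_i$ belong to the profile $(f_i\vee1,g_i\vee1)$ at the threshold $\theta'$. Its cost is at most $j$, so $\A_i\ne\R^2$.

Let $D_i^-$ be $D_i$ with its radius decreased by $3$. We claim that $\A_i\subseteq D_i^-$. Otherwise $\A_i$ contains the whole complement of $D_i^-$ by Proposition~\ref{prop:allornothing}, and then Lemma~\ref{lem:discs} gives $\A_i=\R^2$.

\underline{Step 3:} Let $S$ be the union of all cells contained in some $\A_i$, viewed on the torus. We show that $\Gamma^N_\theta[S]\subseteq S$. Suppose that $\Phi_N(x,S)\ge\theta$, and let $Q$ be the cell of $x$. Since $p+\delta<\theta$, the disc $B(x)$ meets $S$ or a bad cell. It therefore meets some $D_i^-$, so that $Q^*\subseteq D_i$ and $S\cap Q^*\subseteq\A_i$. By Lemma~\ref{lem:comp}(i),
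\[
\Phi_i(x',\A_i)\ge\Phi_N(x,S)-\delta>\theta',\qquad x'\in Q .
\]
Hence $Q\subseteq\A_i$, and $x\in S$. Now \eqref{eq:min} gives $\A^N_\theta\subseteq S\subseteq\bigcup_iD_i$, and Lemma~\ref{lem:sparse}(iv) concludes the proof.
\end{proof}

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
For every $a>1$ and $p,\theta\in(0,1)$ there is $c>0$ such that w.h.p.\ at most $n^{1-c}$ vertices remain uninfected or at most $n^{1-c}$ vertices other than seeds become infected.
\end{corollary}
\begin{proof}
Only $\theta=\theta_c$ is left. Since $p<\theta_c<(1+p)/2$, parts (iv) and (v) of Lemma~\ref{lem:sparse} apply.
\end{proof}

\begin{theorem}[Full percolation]\label{thm:full}
Full percolation holds w.h.p.\ if $\theta<\min(\theta_c,\theta_\isl)$, and fails w.h.p.\ if $\theta>\min(\theta_c,\theta_\isl)$.
\end{theorem}
\begin{proof}
\underline{Step 1:} Let $\theta<\min(\theta_c,\theta_\isl)$. Choose $\delta>0$ and $j$ with $1/a<j<J_\isl(\theta+\delta)$. Apply Lemma~\ref{lem:sparse} at a threshold in $(\max(p,\theta),\theta_c)$. By Step~1 of the proof of Theorem~\ref{thm:threshold}, w.h.p.\ $\Omega\subseteq\A^N_\theta$.

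Suppose that $D_i\setminus\A^N_\theta\neq\emptyset$, and let $U$ be the union of the cells meeting this set. For such a cell $Q$ we have $Q^*\setminus U\subseteq\A_\theta^N$, so $\Phi_N(x,U^c)\le\theta$ for some $x\in Q$. By Lemma~\ref{lem:comp}(i), the profile $(f_i,g_i)$ satisfies $\Phi(\cdot,U^c)\le\theta+\delta$ on $U$. This contradicts the choice of $j$.

\underline{Step 2:} The case $\theta>\theta_c$ is covered by Theorem~\ref{thm:threshold}. Let $\theta_\isl<\theta'<\theta$. By Proposition~\ref{prop:J}, there are a profile with $aI(f,g)<1$ and a bounded $U\neq\emptyset$ with $\Phi(\cdot,U^c)\le\theta'$ on $U$. Take a fine grid and let $S$ be the union of the cells disjoint from $U$. For the translate given by Lemma~\ref{lem:plant}, Lemma~\ref{lem:comp}(i) shows that $\Phi_N(\cdot,S)<\theta$ outside $S$. Hence $\A^N_\theta\subseteq S$. Each cell outside $S$ contains an atom of $\nu_N$, and this vertex is never infected.
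\end{proof}

\section{Symmetry breaking}\label{sec:break}
As $q\to0$ with $\tau$ fixed, the cost of $f=1+qu/p$, $g=1$ is $\frac12q^2\|u\|^2+O(q^3)$, where $\|\cdot\|$ is the norm of $L^2(m)$. We study this quadratic problem first.

The mechanism is as follows. The seeds that start the outbreak act only up to distance about two. For $\tau$ near $0.46$, a disc of that radius is still too small to grow unaided, so a radial outbreak needs an additional ring of seeds. It is cheaper to move this ring off centre and to reinforce it on one side.

\subsection{The radial problem}
We use polar coordinates $(r,\vartheta)$ and identify radial functions with functions of $r$. For $0<\tau\le0.47$, put
\[
b:=\tau-\ell(r),\qquad s:=\ell'(r),\qquad V:=K*\ind{B(0)} .
\]
We maximize $\int b\dd\varphi-\frac12\|K*\varphi\|^2$ over finite positive measures $\varphi$ on $B(0,4)$. The functional is weakly continuous, because $\|K*\varphi\|^2=\iint V(x-x')\dd\varphi(x)\dd\varphi(x')$. Also $\|K*\varphi\|\ge|\varphi|/5$, where $|\varphi|$ is the total mass. So a maximizer $\varphi$ exists.

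The Fourier transform of $\ind{B(0)}$ vanishes only on a null set, so $\varphi\mapsto K*\varphi$ is injective on finite signed measures. The maximizer is therefore unique. Consequently it is radial and weakly continuous in $\tau$.

Put $u:=K*\varphi$ and $H:=K*u=V*\varphi$. Since $\ell(4)>0.47$, the first-order conditions give
\begin{equation}\label{eq:kkt}
H\ge b\ \text{ on }\R^2,\qquad \supp\varphi\subseteq Z:=\{H=b\},\qquad \int b\dd\varphi=\|u\|^2 .
\end{equation}
As $\varphi$ has no atoms away from the origin, $H$ is $C^1$ there, and $H'=-s$ on $Z\setminus\{0\}$.

\begin{lemma}\label{lem:structure}
There is $\tau_*\in(0,0.47)$ for which the following holds.
\begin{enumerate}[(i)]
\item $Z\subseteq\{r\le0.17\}\cup\{1.9\le r\le2.17\}$. In the corresponding decomposition $\varphi=\varphi_0+\varphi_1$ we have $|\varphi_1|=1/12$.
\item Put $F:=V*\varphi_0$, $G:=V*\varphi_1$ and $y:=-F'$. Then $s/2\le y\le0.0382$ on $\supp\varphi_1$.
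\item Near $\{1.9\le r\le2.17\}$, the distribution $-\Delta G$ is a lower semicontinuous function $P$ with values in $(-\infty,\infty]$. On $\supp\varphi_1$ we have $P\ge4.9\,y-\Delta b$ and $\Delta b\ge0$.
\item If $\tilde\varphi\ge0$ is smooth, radial and compactly supported in $\{r\ge1.89\}$, the first two radial derivatives of $V*\tilde\varphi$ are nonnegative on $[0,0.18]$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:structure}.
\end{proof}

\subsection{Instability of the radial solution}
From now on $\tau=\tau_*$. We call a bounded, compactly supported function $\tilde u$ \emph{admissible} if there is a bounded continuous path $(x_t)_{t\ge0}$ such that $K*\tilde u>b(t)$ on $\partial B(x_t,t)$ for all $t\ge0$.

\begin{lemma}\label{lem:variation}
Let $v$ be bounded and compactly supported, and suppose that $K*v=\chi(r)\cos\vartheta$ is $C^1$ near $Z$. Put $c:=\chi/s$. If
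\begin{equation}\label{eq:unstable}
\int\Big(2c\Big(\chi'+\frac\chi r\Big)+c^2\Delta b\Big)\dd\varphi>2\|v\|^2,
\end{equation}
then there is an admissible $\tilde u$ with $\|\tilde u\|<\|u\|$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be a compact radial neighbourhood of $Z$ near which $b$ is smooth and $K*v$ is $C^1$. Since $s=2r$ near the origin, $c$ is continuous on $\mathcal K$. Outside $\mathcal K$, redefine it so that it is bounded and continuous on $[0,\infty)$. Set
\[
\Theta:=c\,\partial_1(K*v)+\tfrac12c^2\partial_1^2b\quad\text{on }\mathcal K .
\]
Averaging over $\vartheta$ shows that the left-hand side of \eqref{eq:unstable} is $4\int\Theta\dd\varphi$.

By the injectivity noted above and the Hahn--Banach theorem, the functions $K*w$ with $w\in C_c(\R^2)$ are dense in $C(\mathcal K)$. By \eqref{eq:unstable}, we can choose $w$ with
\[
K*w>-\Theta\ \text{ on }\mathcal K,\qquad \int K*w\dd\varphi<-\tfrac12\|v\|^2 .
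\]
Let $\tilde u:=u+\varepsilon v+\varepsilon^2w$ and $x_t:=\varepsilon c(t)e_1$. Let $\xi\in\mathcal K$ and $t=|\xi|$. We use $H\ge b$ and expand $b$ and $K*v$ at $\xi$. The terms of order $\varepsilon$ cancel because $\chi=cs$, and uniformly in $\xi$,
\[
K*\tilde u(x_t+\xi)-b(t)\ge\varepsilon^2(\Theta+K*w)(\xi)+o(\varepsilon^2).
\]
Outside $\mathcal K$ the function $H-b$ is bounded below by a positive constant, and $H$ is Lipschitz. Hence $\tilde u$ is admissible for small $\varepsilon>0$. Finally, $\langle u,v\rangle=\int K*v\dd\varphi=0$, so
\[
\|\tilde u\|^2=\|u\|^2+\varepsilon^2\Big(\|v\|^2+2\int K*w\dd\varphi\Big)+O(\varepsilon^3)<\|u\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cheaper}
There is an admissible $\tilde u$ with $\|\tilde u\|<\|u\|$.
\end{proposition}
\begin{proof}
\underline{Step 1:} We construct the reinforcement. Let $v_1$ be the first component of the vector field $x|x|^{-2}\ind{\{1.18<|x|<3.18\}}$. Then $\|v_1\|^2=\log(3.18/1.18)<1$ and $K*v_1=\chi_1(r)\cos\vartheta$. The divergence of the field is $2\pi$ times the difference of the uniform laws on the two boundary circles. Convolving and applying the divergence theorem gives
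\[
r\chi_1(r)=m\big(B(0,r)\cap B(1.18\,e_1)\big),\qquad r\le2.18 .
\]
In this range $\chi_1$ is $C^1$, it vanishes for $r\le0.18$, and $\Xi:=\chi_1'+\chi_1/r\ge0$.

For $1.9\le r\le2.18$, the set $B(1.18\,e_1)\setminus B(0,r)$ lies in the strip $|x_2|\le0.86$, and its horizontal sections have length at most $2.18-r$. Therefore
\begin{equation}\label{eq:chi}
\chi_1(r)\ge\frac1r\Big(1-\frac{1.72}{\pi}(2.18-r)\Big)\ge0.445 .
\end{equation}

\underline{Step 2:} We add a translation of the ring. Let $k_\delta\ge0$ be a smooth radial mollifier, supported in $B(0,\delta)$, whose Fourier transform takes values in $[0,1]$. Put $u_\delta:=K*(\varphi_1*k_\delta)$, $G_\delta:=K*u_\delta$ and $P_\delta:=-\Delta G_\delta$. With $\zeta:=11.6$, take
\[
v:=v_1-\zeta\,\partial_1u_\delta,\qquad\text{so that}\qquad \chi=\chi_1-\zeta G_\delta' .
\]
Plancherel's theorem gives $2\|\partial_1u_\delta\|^2\le\int P_\delta\dd\varphi_1$. Integration by parts gives $\langle v_1,\partial_1u_\delta\rangle\to-\frac12\int\Xi\dd\varphi_1$ as $\delta\to0$. Hence
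\[
2\|v\|^2\le2+\int(2\zeta\Xi+\zeta^2P_\delta)\dd\varphi_1+o(1).
\]
On $\supp\varphi_0$ we have $s=2r$ and $\Delta b=-4$. The integrand in \eqref{eq:unstable} equals $\zeta^2G_\delta'G_\delta''/r$ there, which is nonnegative by Lemma~\ref{lem:structure}(iv). It thus suffices to prove
\begin{equation}\label{eq:goal}
\liminf_{\delta\to0}\int\Big(2(c-\zeta)\Xi+\zeta(2c-\zeta)P_\delta+c^2\Delta b\Big)\dd\varphi_1>2 .
\end{equation}

\underline{Step 3:} On $\supp\varphi_1$ we have $G'=y-s$, so $c$ converges there uniformly to
\[
\bar c:=\zeta+\frac{\chi_1-\zeta y}{s}.
\]
Since $\zeta y\le0.444$, \eqref{eq:chi} gives $\bar c\ge\zeta$. The functions $P_\delta$ are uniformly bounded below on $\supp\varphi_1$, and $\liminf P_\delta\ge P$ by lower semicontinuity. By Lemma~\ref{lem:structure}(iii), the lower limit of the integrand in \eqref{eq:goal} is at least
\[
4.9\,\zeta(2\bar c-\zeta)y+(\bar c-\zeta)^2\Delta b\ \ge\ 4.9\,\zeta\Big(\zeta y+\frac{2y}{s}(\chi_1-\zeta y)\Big)\ \ge\ 4.9\,\zeta\chi_1 ,
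\]
where the last inequality uses $2y\ge s$. By Fatou's lemma, the left-hand side of \eqref{eq:goal} is at least $4.9\cdot11.6\cdot0.445/12>2.1$. Lemma~\ref{lem:variation} now applies.
\end{proof}

\begin{theorem}[Symmetry breaking]\label{thm:breaking}
There is $p_0<1$ such that, for each $p\in(p_0,1)$, we have $\theta_\rad<\theta_c$ for all $a$ in a nonempty open subinterval of $(1,\infty)$. For such $p,a$ and $\theta\in(\theta_\rad,\theta_c)$, almost full percolation occurs w.h.p.
\end{theorem}
\begin{proof}
Let $\tilde u$ be as in Proposition~\ref{prop:cheaper}. For small $q$, the pair $(1+q\tilde u/p,1)$ is a profile. Lemma~\ref{lem:discs} applies to it with $t_0=0$ and $\theta=p+q\tau_*$. Therefore
\[
J(p+q\tau_*)\le\tfrac12q^2\|\tilde u\|^2+O(q^3).
\]
Fix $\tau'<\tau_*$ such that $E':=\frac12\|u\|^2-(\tau_*-\tau')|\varphi|>\frac12\|\tilde u\|^2$. Let $(f,g)$ satisfy \eqref{eq:radial} at $\theta'=p+q\tau'$. Put $u^-(x):=\varphi(\{x'\in B(x):|x'|\ge|x|\})$. Then $\int u\dd m=|\varphi|$ and $\int u^-\dd m=\int\ell\dd\varphi$. Integrating \eqref{eq:radial} against $q\varphi$ and using \eqref{eq:fenchel} gives
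\begin{align*}
I(f,g)&\ge q\theta'|\varphi|-p\int(e^{qu}-1)\dd m-q\int(e^{qu^-}-1)\dd m\\
&=q^2\Big(\int(\tau'-\ell)\dd\varphi-\tfrac12\|u\|^2\Big)+O(q^3).
\end{align*}
By \eqref{eq:kkt}, this equals $q^2E'+O(q^3)$, and the error does not depend on $(f,g)$.

For small $q$ there is thus an open interval of $a>1$ with $J(p+q\tau_*)<1/a<J_\rad(p+q\tau')$. For these $a$ we have $\theta_\rad\le p+q\tau'<p+q\tau_*\le\theta_c$. The last claim is Theorem~\ref{thm:threshold}.
\end{proof}

The instability comes from the second ring of seeds. When $\theta$ is close to $p$, small discs already grow unaided and no such ring is needed. This suggests the following weaker form of the radial conjecture.

\begin{conjecture}
For every $p\in(0,1)$, we have $J(\theta)=J_\rad(\theta)$ for all $\theta>p$ sufficiently close to $p$.
\end{conjecture}

\appendix
\section{Lenses and circular means}\label{app:means}
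For $t\le1/2$ we have $\ell(t)=t^2$. For $t\ge1/2$,
\[
\ell(t)=\frac2\pi\int_0^1\sigma\arccos\frac{\sigma}{2t}\dd\sigma,\qquad
s(t)=\frac1{\pi t}\int_0^1\frac{\sigma^2\dd\sigma}{\sqrt{t^2-\sigma^2/4}} .
\]
Thus $\ell$ is $C^1$. For $t>1/2$ the function $ts(t)$ decreases, so that $\ell$ is concave and $\Delta b\ge0$. Moreover,
\begin{equation}\label{eq:s}
\frac1{3\pi t^2}\le s(t)\le\frac1{3\pi t\sqrt{t^2-1/4}} .
\end{equation}
We will need the values $\ell(1.2)>0.409$, $\ell(1.9)>0.443$, $\ell(2.17)<0.4512$ and $\ell(3)>0.4645$.

The function $V$ satisfies $V(0)=1$ and vanishes at distances $D\ge2$. For $0<D<2$,
\begin{equation}\label{eq:V}
V'=-\frac{\sqrt{4-D^2}}{\pi},\qquad V''=\frac{D}{\pi\sqrt{4-D^2}},\qquad
\Delta V=\frac{2(D^2-2)}{\pi D\sqrt{4-D^2}} .
\end{equation}
Its second distributional derivatives on $\R^2$ are integrable functions.

Let $V_\rho$ be the convolution of $V$ with the uniform law on the circle of radius $\rho$. The squared distance from a point at radius $r$ to a uniform point of this circle has the arcsine law on $[(r-\rho)^2,(r+\rho)^2]$. Suppose that $|r-\rho|<2\le r+\rho$, and put
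\[
z:=z_0+(4-z_0)\sin^2\omega,\qquad z_0:=(r-\rho)^2,\qquad W:=\big((r+\rho)^2-z\big)^{-1/2},
\]
where $\omega$ is uniform on $[0,\pi/2]$. Then $z$ has the arcsine law on $[z_0,4]$. Comparing the two densities gives
\begin{equation}\label{eq:means}
\begin{gathered}
V_\rho(r)=\E\big[V(\sqrt z)\sqrt{4-z}\,W\big],\qquad
\Delta V_\rho(r)=\frac2\pi\E\Big[\frac{z-2}{\sqrt z}W\Big],\\
V_\rho'(r)=-\frac1\pi\E\Big[(4-z)\frac{r^2-\rho^2+z}{2r\sqrt z}W\Big].
\end{gathered}
\end{equation}
The last fraction is a cosine. Using $z\ge4\sin^2\omega$ and $\int_0^2V(D)\dd D=8/(3\pi)$, we obtain, whenever $r+\rho>2$,
\begin{equation}\label{eq:crude}
V_\rho(r)\le\frac{16}{3\pi^2\sqrt{(r+\rho)^2-4}},\qquad
|V_\rho'(r)|\le\frac{2}{\pi\sqrt{(r+\rho)^2-4}} .
\end{equation}

\begin{lemma}\label{lem:means}
\begin{enumerate}[(i)]
\item For $r,\rho\in[1.9,2.17]$ we have $-0.134\le V_\rho'(r)\le0.092$.
\item Let $\rho\le0.17$. Then $\Delta V_\rho\ge0.429$ for $1.9\le r<2$, and $\Delta V_\rho\ge5|V_\rho'|$ for almost every $r>2$.
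\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $W\le0.31$ and $(r+\rho)W\le1.177$. Let $\alpha:=|r-\rho|\le0.27$. By \eqref{eq:means}, $-V_\rho'=X_1+X_2$, where
\[
X_1=\frac{r^2-\rho^2}{2\pi r}\E\Big[\frac{4-z}{\sqrt z}W\Big],\qquad X_2=\frac1{2\pi r}\E\big[(4-z)\sqrt z\,W\big],
\]
and $X_1=0$ if $\alpha=0$. From $\sqrt z\le(1+z)/2$ we get $\E[(4-z)\sqrt z]\le2.02$, so $0\le X_2\le0.053$. From $\cos^2\omega\le\cos\omega$ we get $\E[(4-z)/\sqrt z]\le\frac4\pi\log(4/\alpha)$. Hence
\[
|X_1|\le0.239\,\frac{\alpha\log(4/\alpha)}{r}\le0.092 .
\]
If $X_1>0$, then $r\ge1.9+\alpha$. Since $\alpha\log(4/\alpha)/(1.9+\alpha)$ increases on $(0,0.27]$, we then have $X_1\le0.081$.

(ii) The function $\psi(z):=(z-2)/\sqrt z$ is increasing and concave for $z\geq 2$, and $W$ increases in $z$. Two increasing functions of $z$ are positively correlated. Where \eqref{eq:means} applies, we thus get
\[
\Delta V_\rho\ge\frac{1+\psi(z_0)}{\pi}\,\E W,\qquad |V_\rho'|\le\frac{4-z_0}{2\pi}\,\E W .
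\]
For $2<r<2+\rho$ we have $z_0\ge1.83^2$, and the ratio of these bounds exceeds $5.3$. For $r>2+\rho$ both sides vanish.

For $1.9\le r<2$ with $r+\rho\ge2$, we have $z_0\ge1.73^2$ and $W\ge(4r\rho)^{-1/2}\ge1.36^{-1/2}$. This gives $\Delta V_\rho\ge0.429$. If $r+\rho<2$, all distances lie in $(1.8,2)$, where $\Delta V\ge0.5$.
\end{proof}

\section{Proof of Lemma~\ref{lem:structure}}\label{app:structure}
We say that $\tau\in(0,0.47]$ has property (P) if $\varphi=\varphi_0+\varphi_1$ with
\[
\supp\varphi_0\subseteq\{r\le0.2\},\qquad\supp\varphi_1\subseteq\{1.85\le r\le2.2\},\qquad|\varphi_1|\le1/12 .
\]
In Steps 1--3 we assume (P), and show that $\tau<0.4645$ and that $Z$ satisfies the inclusion in (i). Define $F,G,y$ as in the lemma and put $M:=|\varphi_0|$.

\medskip
\underline{Step 1:} We treat $r\le1/2$. Since $\tau\le H(0)$ and $V(1.85)<0.03$, we have $M\ge\tau-0.003$. If $M>0$, let $\sigma^2\le0.04$ be the mean of $r^2$ under $\varphi_0/M$. Integrate $F\le\tau-r^2$ against $\varphi_0$, and use $V(D)\ge1-2D/\pi$ and the Cauchy--Schwarz inequality. This gives
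\[
M\le\frac{0.47-\sigma^2}{1-2\sqrt2\,\sigma/\pi}\le0.53 .
\]
At a point of $Z$ with $0<r\le1/2$ we have $2r=-H'\le\frac2\pi(M+\frac1{12})$, so $r<0.2$. By \eqref{eq:V}, $G$ is subharmonic on $B(0,0.4)$, so $G'\ge0$ there. Hence $r\le M/\pi<0.17$. In particular, $\supp\varphi_0\subseteq\{r\le0.17\}$.

\medskip
\underline{Step 2:} We exclude $1/2\le r\le1.9$. For $1/2\le r\le1.2$,
\[
F(r)\ge M\Big(1-\frac2\pi\sqrt{r^2+0.17^2}\Big)\ge\tau-0.003-0.3\sqrt{r^2+0.17^2}>\tau-\ell(r).
\]
By concavity of $\ell$, the last inequality needs to be checked only at the endpoints. There it follows from $0.162<\ell(1/2)$ and $0.367<\ell(1.2)$.

Now suppose that $r\in[1.2,1.9]$ belongs to $Z$. Then $\tau\ge\ell(1.2)$, so $M>0.4$. The distances $D_\pm$ from $re_1$ to two antipodal points of $B(0,0.17)$ satisfy $D_+^2+D_-^2\le2(r^2+0.17^2)$. Hence
\[
\sqrt{(4-D_+^2)^+}+\sqrt{(4-D_-^2)^+}\ge\sqrt{2(3.97-r^2)} .
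\]
Also $\partial_rD_\pm\ge0.98$. By \eqref{eq:V}, it follows that $y\ge0.088\sqrt{3.97-r^2}$. On the other hand, \eqref{eq:s} and \eqref{eq:crude} give
\[
y=s+G'\le\frac1{3\pi r\sqrt{r^2-1/4}}+\frac1{6\pi\sqrt{(r+1.85)^2-4}} .
\]
The lower bound is concave, and exceeds $0.139$ at $r=1.2$ and $0.052$ at $r=1.9$. The upper bound is convex, and is below $0.105$ and $0.048$ at these points. This is a contradiction.

\medskip
\underline{Step 3:} We exclude $r>2.17$. For $r\ge2.17$ we have $H=G$, and \eqref{eq:crude} gives $G\le0.013$ and $|G'|\le0.0153$. Hence $\tau\le\ell(2.17)+0.013<0.4645$, and $b<0$ for $r\ge3$. For $2.17<r\le3$, \eqref{eq:s} gives $\ell(r)-\ell(2.17)\ge0.0162\,(r-2.17)$. Therefore $(H-b)(r)>(H-b)(2.17)\ge0$.

\medskip
\underline{Step 4:} We choose $\tau_*$. Property (P) holds for $\tau\le0.04$, because $Z\subseteq\{b\ge0\}$. By weak continuity of $\varphi$ it is closed in $\tau$. Let $\tau_*$ be maximal such that (P) holds on $(0,\tau_*]$. By Step~3, $\tau_*<0.47$.

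The function $H-b$ depends continuously on $\tau$ in the uniform norm. By Steps 1--3, the support conditions in (P) therefore persist slightly beyond $\tau_*$, and $|\varphi_1|$ is continuous there. Maximality forces $|\varphi_1|=1/12$ at $\tau_*$. This proves (i).

On $\supp\varphi_1$ we have $y=s+G'$. By \eqref{eq:s}, $0.0225\le s\le0.0305$ there. By Lemma~\ref{lem:means}(i), $-0.0112\le G'\le0.0077$. This proves (ii).

\medskip
\underline{Step 5:} We prove (iii). As $\varphi_1\ne0$, we have $\tau_*\ge\ell(1.9)$ and thus $M\ge0.44$. Lemma~\ref{lem:means}(ii) gives
\begin{equation}\label{eq:lapF}
\Delta F\ge\min(4.9\,y,\,0.188)\quad\text{almost everywhere on }[1.9,2.17].
\end{equation}
The right-hand side is continuous, and equals $4.9\,y$ on $\supp\varphi_1$ by (ii).

Regard $\varphi_1$ as a measure on radii and put $P(r):=-\int\Delta V_\rho(r)\,\varphi_1(\mathrm d\rho)$. By \eqref{eq:means}, for $r,\rho$ near $[1.9,2.17]$ the kernel is continuous off the diagonal and satisfies
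\[
C^{-1}\log\frac1{|r-\rho|}-C\le-\Delta V_\rho(r)\le C\log\frac1{|r-\rho|} .
\]
So $P$ is bounded below and lower semicontinuous.

Let $r\in\supp\varphi_1$ with $P(r)<\infty$. Then $r$ is not an atom, so it is the limit of points $r_k\ne r$ of the support. Since $(H-b)'$ vanishes at $r$ and at $r_k$,
\[
\int_r^{r_k}(\Delta F-P-\Delta b)(t)\,t\dd t=0 .
\]
The average of $\log(1/|t-\rho|)$ over $t$ between $r$ and $r_k$ is at most $\log(1/|r-\rho|)+C$. This bound is $\varphi_1$-integrable because $P(r)<\infty$. By dominated convergence, the averages of $tP(t)$ tend to $rP(r)$. Together with \eqref{eq:lapF}, this gives $P(r)\ge4.9\,y(r)-\Delta b(r)$. The inequality $\Delta b\ge0$ was noted in Appendix~\ref{app:means}.

\medskip
\underline{Step 6:} We prove (iv). Let $0\le r\le0.18$ and $\rho\ge1.89$. Parametrize the circle of radius $\rho$ as $re_1+D(\alpha)(\cos\alpha,\sin\alpha)$, $|\alpha|\le\pi$. Then $D\ge1.7$ is nondecreasing in $|\alpha|$, so $\{D<2\}$ is an interval with endpoints $\pm\alpha_0$, possibly empty. The element of arc length lies between $D\dd\alpha$ and $1.005\,D\dd\alpha$.

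On this interval $\partial_1^2V=V''\cos^2\alpha+D^{-1}V'\sin^2\alpha$, with $V''\ge0.5$ and $|V'|\le0.336$. The integral of $\partial_1^2V$ over the circle is therefore at least
\[
\int_{-\alpha_0}^{\alpha_0}(0.85\cos^2\alpha-0.34\sin^2\alpha)\dd\alpha=0.51\,\alpha_0+0.595\sin2\alpha_0\ge0 .
\]
Integrating over $\rho$ gives $(V*\tilde\varphi)''\ge0$ on $[0,0.18]$. The first derivative vanishes at the origin, so it is nonnegative as well.\qed

\begin{thebibliography}{99}
\bibitem[Aizenman and Lebowitz(1988)]{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A}, 21:3801--3813, 1988.
\bibitem[Bohman(1999)]{Boh} T.~Bohman. Discrete threshold growth dynamics are omnivorous for box neighborhoods. \emph{Trans. Amer. Math. Soc.}, 351:947--983, 1999.
\bibitem[Bradonji\'c and Saniee(2014)]{BS} M.~Bradonji\'c and I.~Saniee. Bootstrap percolation on random geometric graphs. \emph{Probab. Engrg. Inform. Sci.}, 28:169--181, 2014.
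\bibitem[Chalupa et~al.(1979)]{CLR} J.~Chalupa, P.~L. Leath and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C}, 12:L31--L35, 1979.
\bibitem[Cuchiero et~al.(2023)]{CRS} C.~Cuchiero, S.~Rigger and S.~Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.}, 33, 2023. arXiv:2010.03580.
\bibitem[Falgas-Ravry and Sarkar(2023)]{FS} V.~Falgas-Ravry and A.~Sarkar. Bootstrap percolation in random geometric graphs. \emph{Adv. in Appl. Probab.}, 55, 2023. arXiv:2110.12166.
\bibitem[Gravner and Griffeath(1993)]{GG93} J.~Gravner and D.~Griffeath. Threshold growth dynamics. \emph{Trans. Amer. Math. Soc.}, 340:837--870, 1993.
\bibitem[Gravner and Griffeath(1997)]{GG97} J.~Gravner and D.~Griffeath. Nucleation parameters for discrete threshold growth on $\mathbb Z^2$. \emph{Experiment. Math.}, 6:207--220, 1997.
\bibitem[Holroyd(2003)]{Hol} A.~E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields}, 125:195--224, 2003.
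\bibitem[Lieb and Loss(2001)]{LL} E.~H. Lieb and M.~Loss. \emph{Analysis}. American Mathematical Society, second edition, 2001.
\end{thebibliography}

\end{document}
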